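# Final State of the Classical Decay of Two Crossing D-Strings.

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine the late-time state of two D-strings with relative slope $\theta$ and distance $a$, in the classical SU(2) world-volume Yang–Mills theory with all eight scalars. For every smooth compactly supported perturbation, however large, the separation of the strings is $\theta|x|+v(t-|x|)_++o(t)$ for some constant $v\in[0,\theta]$. An energy $2v(\theta-v)t+o(t)$ remains at the crossing. Every perturbation of negative energy, including an arbitrarily weak tachyon, has $v>0$, so the strings reconnect for good. The values of $v$ are dense in $[0,\theta]$, so the outgoing strings need not be free. The crossing is also nonlinearly unstable when there is no tachyon. The main tool is an exact monotonicity formula.

## 1. Introduction.

At low energies two D-strings are described by ten-dimensional U(2) Yang–Mills theory reduced to $1+1$ dimensions [1]. The eigenvalues of the scalars give the positions of the D-strings, and the off-diagonal fields describe fundamental strings stretched between them. Two straight D-strings with relative slope $\theta$, passing at a distance $a$, preserve no supersymmetry. Their lowest off-diagonal mode has mass squared $a^2-\theta$ [2, 3, 4].

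Morosov [4] argued that for $a^2<\theta$ this tachyon exchanges the ends of the D-strings. Assuming that the off-diagonal fields eventually vanish, he described the outcome by free waves with separation at least $\theta t$, and left their profile as an open question. Hashimoto and Nagaoka [5] exhibited the recombination by diagonalizing the tachyonic fluctuation, and also expected the off-diagonal modes to decouple. On the other hand, Sato [6] and Hashimoto [7] found that the growing tachyon creates a bond of string–antistring pairs between the D-strings (see also [8]). These calculations control the evolution only while the tachyon amplitude is small. To our knowledge it has not been shown that the D-strings stay reconnected, or what becomes of the bond.

In this paper we treat the untruncated classical equations for all times. We prove that the final states form a one-parameter family. The D-strings recede with a relative velocity $v\le\theta$ and are joined at a kink by a bond of tension $2(\theta-v)$. The free waves of [4] are the endpoint $v=\theta$. We also prove that the tachyon leads to $v>0$, and that the instability extends to all $a$.

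The proof uses a functional which decreases along a family of hyperbolas. The idea of a monotone energy in self-similar variables comes from Weiss's formula for free boundaries [9] and from the study of blow-up for wave equations [10]. The formula needed here is derived in Section 2.

## 2. D-strings crossing.

**Conventions:** We set $2\pi\alpha'=1$, drop the center of mass U(1), and write su(2) as $\mathbb R^3$ with basis $e_1,e_2,e_3$. Thus $D_\mu=\partial_\mu+A_\mu\times$ and $E=F_{01}$. The scalars are $\Phi_I$, $I=2,\dots,9$. We write $\Phi=\Phi_3$ and call the other seven $X_i$. The index $i$ is suppressed, and summed in expressions quadratic in $X$. Constants $C$ may depend on the solution, but not on time.

### 2.1 Equations of motion and results.

The equations of motion are
$$
(D_0^2-D_1^2)\Phi_I=\sum_J\Phi_J\times(\Phi_J\times\Phi_I),\quad
D_0E=-\sum_I\Phi_I\times D_1\Phi_I,\quad
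D_1E=-\sum_I\Phi_I\times D_0\Phi_I. \tag{1}
$$
The energy density is
$$
T_{00}=\tfrac12|E|^2+\tfrac12\sum_I\big(|D_0\Phi_I|^2+|D_1\Phi_I|^2\big)+\tfrac12|\Phi\times X|^2+U,\qquad U=\tfrac14\sum_{i,j}|X_i\times X_j|^2 .
$$
The crossing is the solution
$$
\Phi=\theta x\,e_3,\qquad X_2=a\,e_3,\qquad \theta>0,\quad a\ge0, \tag{2}
$$
with all other fields zero. A *perturbation* is a set of smooth Cauchy data at $t=0$ which obeys the Gauss law and is gauge equivalent to (2) for $|x|\ge R$, for some $R$. Its energy is $\mathcal E=\int(T_{00}-\theta^2/2)\,dx$.

Every perturbation evolves globally (cf. [11]). Indeed, in the gauge $A_0=0$ the fields $A_1$, $E$, $\Phi_I$ and $(D_0\pm D_1)\Phi_I$ obey a semilinear hyperbolic system with speeds $0,\pm1$. The energy in a backward light cone bounds $\sup|\Phi_I|$ there. Then $|E|$ and $|(D_0\pm D_1)\Phi_I|$ obey linear inequalities along the characteristics, and $\partial_tA_1=E$, so nothing blows up. The same argument applies to data on a spacelike curve.

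**Theorem 1.** *For every perturbation there is a $v\in[0,\theta]$ such that, as $t\to\infty$,*
$$
\sup_x\Big|\,|\Phi(t,x)|-\theta|x|-v\,(t-|x|)_+\Big|=o(t),\qquad \sup_x|X(t,x)|=o(t). \tag{3}
$$
*Moreover, for every $0<\lambda<1$,*
$$
\frac1t\int_{|x|<\lambda t}T_{00}\,dx\ \longrightarrow\ 2v(\theta-v)+\lambda\big(v^2+(\theta-v)^2\big). \tag{4}
$$

If $v>0$, then $\min_x|\Phi|=vt+o(t)$. The eigenvalues $\pm|\Phi|/2$ eventually form two disjoint curves, each joining ends of different original D-strings. This is what we mean by reconnection.

**Theorem 2.**

- *(a) If $\mathcal E<0$, then $v>0$. For $a^2<\theta$ this applies to the tachyon, cut off at large $|x|$, with any sufficiently small nonzero amplitude.*
- *(b) For every $a$ and $n$ there are perturbations with arbitrarily small Sobolev $H^n$ norm and $v>0$.*
- *(c) For every $0<\delta<a$ there are perturbations of fixed support and amplitude $\epsilon\to0$ which bring the strings to a distance $\delta+O(\epsilon)$ within a time $O(\epsilon^{-2})$.*
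- *(d) For every $a$, the values of $v$ are dense in $[0,\theta]$.*

### 2.2 A monotone functional.

Choose $t_*>R$ and set
$$
t+t_*=\tau\cosh\eta,\qquad x=\tau\sinh\eta,\qquad s=\log\tau,\qquad \Phi=\tau H .
$$
With $\tau_0=t_*$ and $d=t_*-R$, finite propagation speed gives the following property. It is all we shall use about the choice of coordinates.

$(*)$ For $\tau\ge\tau_0$ the solution is smooth, and is gauge equivalent to (2) for $|\eta|\ge L(s)=\log(\tau/d)>0$.

In these variables $[D_s,D_\eta]=\tau^2E\times$, and (1) becomes
$$
\begin{aligned}
(D_s^2+2D_s+1-D_\eta^2)H&=\tau^2X\times(X\times H),\\
(D_s^2-D_\eta^2)X_i&=G_i\equiv\tau^4H\times(H\times X_i)+\tau^2\textstyle\sum_jX_j\times(X_j\times X_i),\\
D_sE&=-\tau^2H\times D_\eta H-X\times D_\eta X,\\
D_\eta E&=-\tau^2H\times D_sH-X\times D_sX .
\end{aligned}\tag{5}
$$
Put $m=\tau^2|H\times X|^2$, $\kappa=\tau^{-2}|D_sX|^2$ and $Y=D_sX+X$. Define
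$$
w=\tfrac12\big(|D_sH|^2+|D_\eta H|^2+|H|^2+|E|^2+m\big)+\tfrac12\tau^{-2}\big(|Y|^2+|D_\eta X|^2+|X|^2\big)+U .
$$
The combination $Y=\tau^{-1}D_s(\tau X)$ appears because we scale $\Phi$ as a length and $X$ as an inverse length. From (5),
$$
\begin{aligned}
\partial_s\tfrac12\big(|D_sH|^2+|D_\eta H|^2+|H|^2\big)&=\partial_\eta(D_sH\cdot D_\eta H)-2|D_sH|^2\\
&\quad+\tau^2E\cdot(H\times D_\eta H)+\tau^2D_sH\cdot\big(X\times(X\times H)\big),\\
\partial_s\tfrac12|E|^2&=-\tau^2E\cdot(H\times D_\eta H)-E\cdot(X\times D_\eta X),\\
\partial_s\tfrac12\tau^{-2}\big(|Y|^2+|D_\eta X|^2+|X|^2\big)&=\tau^{-2}\big[\partial_\eta(Y\cdot D_\eta X)-2|D_\eta X|^2-2|X|^2+Y\cdot G\big]\\
&\quad+E\cdot(X\times D_\eta X),\\
\partial_s\big(\tfrac12m+U\big)&=-\tau^2D_sH\cdot\big(X\times(X\times H)\big)-\tau^{-2}Y\cdot G-4U .
\end{aligned}
$$
In the sum, every term of indefinite sign cancels except the total derivatives. At $\eta=\pm L$ the fluxes vanish, and $w=\frac12\theta^2\cosh2\eta+a^2\tau^{-2}$. Since $dL/ds=1$, the functional
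$$
W(s)=\int_{-L}^{L}\Big(w-\tfrac12\theta^2\cosh2\eta\Big)d\eta+\frac{a^2}{\tau^2}
$$
satisfies the exact identity
$$
\boxed{\ \frac{dW}{ds}=-\int_{-L}^{L}\Big[2|D_sH|^2+2\tau^{-2}\big(|D_\eta X|^2+|X|^2\big)+4U\Big]d\eta\le0 .\ } \tag{6}
$$

### 2.3 Lower bound.

Write
$$
h=|H|=g+k,\qquad g=\theta\sinh|\eta|,\qquad b=|D_\eta H|^2-h_\eta^2\ge0 .
$$
The function $k$ is Lipschitz and vanishes for $|\eta|\ge L$. Since $g''-g=2\theta\delta_0$, an integration by parts gives
$$
W=\int\tilde w\,d\eta-2\theta\,k(s,0)+a^2\tau^{-2}. \tag{7}
$$
Here $\tilde w=0$ for $|\eta|>L$, and otherwise
$$
\tilde w=\tfrac12\big(k_\eta^2+k^2+|D_sH|^2+b+|E|^2+m\big)+\tfrac12\tau^{-2}\big(|Y|^2+|D_\eta X|^2+|X|^2\big)+U .
$$
We have $\sup k^2\le\frac12\int(k_\eta^2+k^2)\le\int\tilde w$. Hence $W\ge-\theta^2$, and $W$ decreases to a finite limit $W_\infty$. Also, $\int\tilde w\,d\eta$ is bounded uniformly in $s$.

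Call a density *bounded* if its $L^1(d\eta)$ norm is bounded uniformly in $s$. Call it *negligible* if its $L^1$ norm on $[s,s+1]\times\mathbb R$ tends to zero. Every term of $\tilde w$ is bounded, and so is $\kappa$. By (6), the densities
$$
|D_sH|^2,\qquad \tau^{-2}|D_\eta X|^2,\qquad \tau^{-2}|X|^2\,1_{|\eta|<L},\qquad U
$$
are negligible. So is the geometric mean of a negligible density and a bounded one.

We also have the pointwise bounds
$$
|k|\le C,\qquad |X|\le C\tau,\qquad |E|\le C\tau^2\cosh\eta. \tag{8}
$$
The second follows from $|X|^2\le a^2+2\int|X||D_\eta X|$. For the third, the last equation in (5) gives $|\partial_\eta|E||\le C\tau^2(h|D_sH|+\sqrt\kappa)$. Combine this with the $L^2$ bound on $E$ on unit intervals.

## 3. Final configurations.

### 3.1 Gauge invariant identities.

Put $f=h^2/2$ and $q=E\cdot H$. Multiplying the first two equations of (5) by $H$ and by $\tau^{-2}X$ gives
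$$
f_{ss}+2f_s+2f-f_{\eta\eta}=|D_sH|^2-|D_\eta H|^2-m, \tag{9}
$$
$$
(\partial_s+2)(\tau^{-2}X\cdot D_sX)-\partial_\eta(\tau^{-2}X\cdot D_\eta X)=\kappa-m-\tau^{-2}|D_\eta X|^2-4U. \tag{10}
$$
Momentum conservation reads
$$
(\partial_s+2)j=\partial_\eta\sigma, \tag{11}
$$
where
$$
\begin{aligned}
j&=(H+D_sH)\cdot D_\eta H+\tau^{-2}D_sX\cdot D_\eta X,\\
\sigma&=\tfrac12\big(|H+D_sH|^2+|D_\eta H|^2+\kappa+\tau^{-2}|D_\eta X|^2-|E|^2-m\big)-U .
\end{aligned}
$$
The equations for $E$ give
$$
q_\eta=E\cdot D_\eta H-(H\times X)\cdot D_sX,\qquad q_s=E\cdot D_sH-(H\times X)\cdot D_\eta X. \tag{12}
$$
Finally, differentiate $N_1=E\cdot(H\times D_\eta H)$ and $N_2=E\cdot(H\times D_sH)$. This gives an equipartition law for the off-diagonal gauge field:
$$
|H\times E|^2-|H\times D_\eta H|^2=\tau^{-2}(\partial_sN_1-\partial_\eta N_2)+N_3, \tag{13}
$$
$$
\begin{aligned}
N_3={}&-|H\times D_sH|^2-2\tau^{-2}E\cdot(D_sH\times D_\eta H)\\
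&+\tau^{-2}\big[(X\times D_\eta X)\cdot(H\times D_\eta H)-(X\times D_sX)\cdot(H\times D_sH)\big].
\end{aligned}
$$
We have $|H\times D_\eta H|=h\sqrt b$, $h\le C\cosh\eta$ and $|D_\eta H|\le\theta\cosh\eta+|k_\eta|+\sqrt b$. With (8), these show that $N_{1,2}/\cosh^2\eta$ are bounded and $N_3/\cosh^2\eta$ is negligible.

### 3.2 The limiting profile.

Take any sequence $s_n\to\infty$ and any $\psi\in C_c^\infty(\mathbb R)$ with $\psi\ge0$ and $\int\psi=1$. For a density $u$, write $\langle u\rangle=\int\psi(s-s_n)\,u\,ds$. If $u$ is negligible, then $\langle u\rangle$ and $\langle\partial_su\rangle$ tend to zero in $L^1(d\eta)$.

After translating $s$ by $s_n$ and passing to a subsequence, the following limits exist.

1. $h\to\bar h(\eta)$ locally uniformly, with $\bar h-g\in H^1(\mathbb R)$. The bounds on $k_\eta$ and $h_s$ give equicontinuity, and the limit is independent of $s$ because $h_s^2$ is negligible.

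2. $q\to\bar q(\eta)$ in $L^2_{loc}$. By (12), $q$ is bounded in $L^\infty_{loc}$ and in $W^{1,1}_{loc}$, and $q_s$ is negligible.

3. $f_\eta\to\bar h\bar h'$ strongly in $L^2_{loc}$. To see this, multiply (9) by $\chi\,(f-\bar h^2/2)$, with $\chi$ a cutoff, and integrate by parts. The right side of (9) is bounded in $L^1_{loc}$, $f$ converges uniformly, and $f_s\to0$ in $L^2_{loc}$. Hence $\iint\chi f_\eta(f_\eta-\bar h\bar h')\to0$.

4. $\langle|D_\eta H|^2\rangle$, $\langle|E|^2\rangle$, $\langle m\rangle$ and $\langle\kappa\rangle$ converge weakly to nonnegative measures $B$, $e$, $\bar m$ and $\bar\kappa$. Here $B\ge\bar h'^2$, and $e$ has finite mass.

The limits of (10), (9), (11) and (13) are
$$
\bar\kappa=\bar m,\qquad (\bar h^2/2)''=\bar h^2+B+\bar m,\qquad B-e-\bar h^2=c,\qquad \bar h^2(e-B)=\bar q^2-(\bar h\bar h')^2, \tag{14}
$$
with $c$ a constant. On the set $\Omega=\{\bar h>0\}$ put $Q=\bar q/\bar h$. Then (14) gives
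$$
\bar h''\ge\bar h,\qquad Q^2=\bar h'^2-\bar h^2-c\qquad\text{on }\Omega. \tag{15}
$$
Since $q^2\le h^2|E|^2$, we have $Q^2\le e$, so $Q\in L^2(\Omega)$.

By convexity, $\Omega$ has no bounded component. Also $\bar h\to\infty$ at both ends. Thus $\bar h$ attains its minimum on an interval $[\eta_-,\eta_+]$, which is a single point unless the minimum is zero.

For $\eta>\eta_+$ we have $\bar h'>0$, so (15) shows that $Q^2$ is nondecreasing. Being integrable, it vanishes. Then $\bar h'^2-\bar h^2=c$, and so $\bar h''=\bar h$. The same holds for $\eta<\eta_-$. Since $\bar h-g$ is bounded,
$$
\bar h=\tfrac12\theta e^{\eta}+\beta e^{-\eta}\quad(\eta>\eta_+),\qquad
\bar h=\tfrac12\theta e^{-\eta}+\beta e^{\eta}\quad(\eta<\eta_-),
$$
with the same $\beta=-c/2\theta$ on both sides.

Suppose that $\eta_-<\eta_+$. Between these points $\bar h=0$, so (14) gives $B=0$ and $c=-e\le0$. Then $\beta\ge0$, which contradicts $\bar h(\eta_+)=0$. Hence $\eta_-=\eta_+=\eta_0$.

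Continuity at $\eta_0$ requires $(\theta/2-\beta)\sinh\eta_0=0$. If $\beta=\theta/2$, then $\bar h=\theta\cosh\eta$, whose minimum is at zero. So $\eta_0=0$ in either case, and with $v=\beta+\theta/2$,
$$
\bar h=\theta\sinh|\eta|+v\,e^{-|\eta|}. \tag{16}
$$
Here $v=\bar h(0)\ge0$ and $\theta-v=\bar h'(0^+)\ge0$. Substituting into (14),
$$
e=B-\bar h'^2,\qquad \bar\kappa=\bar m,\qquad e+\bar m=2v(\theta-v)\,\delta_0 . \tag{17}
$$
Therefore, on compact sets,
$$
\langle\tilde w\rangle\rightharpoonup v^2e^{-2|\eta|}+2v(\theta-v)\,\delta_0. \tag{18}
$$

At this stage $v$ could depend on the subsequence. To exclude this we show that no part of $\tilde w$ escapes to $|\eta|=\infty$.

### 3.3 No loss at large rapidity.

By (8), for large $\Lambda$ we have $g/2\le h\le2g$ on $\eta\ge\Lambda$. Choose a smooth $\chi(\eta)\in[0,1]$ which vanishes for $\eta\le\Lambda$, equals one for $\eta\ge2\Lambda$, and has $|\chi'|\le2/\Lambda$. Call a density $u\ge0$ *small* if
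$$
\limsup_n\int\chi\langle u\rangle\,d\eta\le C/\Lambda ,
$$
with $C$ independent of $\Lambda$. We show that $\tilde w$ is small.

**The profile.** On $\eta\ge\Lambda$, equation (9) becomes
$$
k_{ss}+2k_s+k-k_{\eta\eta}=-F,\qquad F=(b+m-p)/h, \tag{19}
$$
where $p=|D_sH|^2-h_s^2$ is negligible. Multiply by $\chi k$ and average. The terms with $s$-derivatives tend to zero, the term containing $\chi'$ is $O(1/\Lambda)$, and $\int\chi|kF|\le Ce^{-\Lambda}$. So $k_\eta^2+k^2$ is small.

**The stretched strings.** The parts of $j$ and $\sigma$ of order at most one in $k$ are
$$
j_0=gg'+gk_\eta+g'(k+k_s),\qquad \sigma_0=\tfrac12(g^2+g'^2)+g(k+k_s)+g'k_\eta .
$$
By (19) and $g''=g$, they satisfy $(\partial_s+2)j_0-\partial_\eta\sigma_0=-g'F$. Subtracting this from (11),
$$
(\partial_s+2)(j-j_0)-\partial_\eta(\sigma-\sigma_0)=g'F. \tag{20}
$$
The density $\sigma-\sigma_0$ is bounded, and
$$
j-j_0=kk_\eta+k_sk_\eta+(D_sH\cdot D_\eta H-h_sh_\eta)+\tau^{-2}D_sX\cdot D_\eta X .
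$$
The term in parentheses is at most $\sqrt{pb}$ in size, so all terms except $kk_\eta$ are negligible. Also $\int\chi kk_\eta=-\frac12\int\chi'k^2=O(1/\Lambda)$.

Multiply (20) by $\chi$ and average. Since $1/2\le g'/h\le C$, it follows that $b+m$ is small. By (10), $\kappa$ is small as well.

**The electric field.** We have $|E|^2=(q/h)^2+|H\times E|^2/h^2$. By (12),
$$
|\partial_\eta(q/h)|\le\big(|E|\sqrt b+\sqrt{m\kappa}\big)/h .
$$
Since $q=0$ for $\eta\ge L$, this gives $|q/h|\le Ce^{-\eta}$. Next, multiply (13) by $\chi/g^2$ and average. The right side tends to zero, so $|H\times E|^2/h^2$ is small because $b$ is.

The remaining terms of $\tilde w$ are negligible. The region $\eta\le-\Lambda$ is treated in the same way.

### 3.4 The velocity and the energy.

We can now integrate (18) over the whole line. Equation (7) gives
$$
W_\infty=v^2+2v(\theta-v)-2\theta v=-v^2. \tag{21}
$$
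Thus $v$ is the same for all subsequences, and $k\to ve^{-|\eta|}$ locally uniformly as $s\to\infty$.

In the perturbed region $|x|\le t+R$ we have $d\,t\le\tau^2\le(t+t_*)^2$, and
$$
|\Phi|-\theta|x|-v(t+t_*-|x|)=(t+t_*)\,\frac{k-ve^{-|\eta|}}{\cosh\eta}.
$$
Since $k$ is bounded, the first part of (3) follows.

The function $M(s)=\tau^{-2}\int_{-L}^L|X|^2d\eta$ is integrable by (6) and has a bounded derivative, so $M\to0$. The inequality $\tau^{-2}|X|^2\le a^2\tau^{-2}+C\sqrt M$ gives the second part of (3).

For the energy, a boost gives
$$
T_{00}=\sigma\cosh2\eta-j\sinh2\eta+(|E|^2+m+2U)\cosh^2\eta .
$$
By (17), $\langle\sigma\rangle\rightharpoonup\frac12(\bar h^2+\bar h'^2)$ and $\langle j\rangle\rightharpoonup\bar h\bar h'$, for every choice of $\psi$. Hence the translates of $T_{00}$ in $s$ converge weakly on the $(s,\eta)$ plane to
$$
\tfrac12\big(v^2+(\theta-v)^2\big)+2v(\theta-v)\,\delta_0(\eta).
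$$
Put $t'=t+t_*$ and take $\zeta\in C_c^\infty(-1,1)$. The averages of $t'^{-1}\int\zeta(x/t')\,T_{00}\,dx$ over any fixed window in $\log t'$ therefore tend to
$$
\tfrac12\big(v^2+(\theta-v)^2\big)\int\zeta+2v(\theta-v)\,\zeta(0).
$$
By energy conservation and $|T_{01}|\le T_{00}$, the quantity being averaged is Lipschitz in $\log t'$. So it converges without averaging. This gives (4) and completes the proof of Theorem 1.

**NB:** The trapped energy is a tension $2(\theta-v)$ times a length $vt$. This tension equals the jump in the slope of $|\Phi|$ at $x=0$, which is the force balance at a string junction (cf. [12]). For $v\to0$ it reduces to the tension found in [7] at the onset of the decay.

## 4. Unstable configurations.

### 4.1 Decay through the tachyon.

By (6) and (21),
$$
v^2\ge-W(s)\qquad\text{for every }s. \tag{22}
$$
By (3), $v$ does not depend on $t_*$. Let $t_*\to\infty$ and evaluate $W$ on the hyperbola $\tau=t_*$.

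On the arc $|\eta|\le L$ we have $|x|\le R+O(1/t_*)$, while $t$, $\eta$ and $H$ are $O(1/t_*)$. There $w=T_{00}(0,x)+O(1/t_*)$, so
$$
W(\log t_*)=\mathcal E/t_*+O(t_*^{-2}).
$$
If $\mathcal E<0$, this is negative for large $t_*$, and (22) gives $v>0$.

Now take data with zero velocities and
$$
A_1=\epsilon\gamma(x)\,e_2,\qquad \Phi=\theta x\,e_3+\epsilon\gamma(x)\,e_1,\qquad X_2=a\,e_3 .
$$
The Gauss law holds, and
$$
\mathcal E=\epsilon^2\int\Big[\tfrac12(\gamma'+\theta x\gamma)^2+(a^2-\theta)\gamma^2\Big]dx+\tfrac12\epsilon^4\int\gamma^4dx .
$$
The tachyon of [4] is $\gamma=e^{-\theta x^2/2}$. For $a^2<\theta$ the quadratic term is negative, and it stays negative when $\gamma$ is smoothly cut off at large $|x|$. This proves Theorem 2(a).

### 4.2 Decay without a tachyon.

The equations (1) have the invariant sector
$$
A_\mu=0,\qquad \Phi=\varphi\,e_3,\qquad X_2=\xi\,e_3,\qquad X_4+iX_5=Z\,e_1,
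$$
with the other scalars zero. With $\Box=\partial_t^2-\partial_x^2$, they reduce to
$$
\Box\varphi=-|Z|^2\varphi,\qquad \Box\xi=-|Z|^2\xi,\qquad \Box Z=-(\varphi^2+\xi^2)Z. \tag{23}
$$
The charge $J=\int{\rm Im}(\bar ZZ_t)\,dx$ is conserved.

**Pushing the strings together.** Take $Z=0$ and $\varphi=\theta x$, with initial data $\xi=a$ and $\xi_t=-(2a/\ell)\,\rho(x/\ell)$. Here $\rho\in C_c^\infty(-1,1)$ and $\int\rho=1$. This perturbation is $O(\ell^{-1/2})$ in every Sobolev norm. By d'Alembert's formula, $\xi=0$ in the cone $t-|x|\ge\ell$. There the solution is the crossing with $a=0$.

At some later time, add a tachyon of amplitude $\epsilon$ supported inside this cone. The subsequent evolution inside the cone is that of Section 4.1 with $a=0$, so $v>0$. Evolve these data back to $t=0$. They still have compact support, and by continuous dependence they approach the previous data as $\epsilon\to0$. Taking $\ell$ large and then $\epsilon$ small proves Theorem 2(b).

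**Pulling the strings together.** The support in the last construction grows with $\ell$. For fixed support we use the attraction by stretched strings, which is the mechanism of moduli trapping [13].

Perturb (2) by $Z=\epsilon r(x)$ and $Z_t=i\epsilon r(x)$, where $r\in C_c^\infty$ is real, even and nonzero. By parity, $\varphi(t,0)=0$. Put $y(t)=\xi(t,0)$. The energy is
$$
\mathcal E=\tfrac12\int\Big[\varphi_t^2+(\varphi_x-\theta)^2+\xi_t^2+\xi_x^2+|Z_t|^2+|Z_x|^2+(\varphi^2+\xi^2)|Z|^2\Big]dx=O(\epsilon^2).
$$
For small $\epsilon$ and all times, with constants independent of $\epsilon$, this gives
$$
|\varphi-\theta x|+|\xi-y|\le C\epsilon|x|^{1/2},\qquad \int(1+x^2)|Z|^2dx\le C\epsilon^2,\qquad |Z|\le C\epsilon .
$$
On the other hand, $\int|Z|^2\ge J^2/\int|Z_t|^2\ge2c_0\epsilon^2$ for some $c_0>0$. Hence $\int_{|x|<K}|Z|^2\ge c_0\epsilon^2$ for a fixed $K$.

As long as $y\ge\delta$, d'Alembert's formula gives
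$$
y(t)=a-\frac12\int_0^tdt_1\int_{|x|<t-t_1}|Z|^2\xi\,dx\ \le\ a-\tfrac12c_0\delta\,\epsilon^2(t-K)+C\epsilon^3t .
$$
So $y$ reaches $\delta$ within a time $O(\epsilon^{-2})$. At that time $\big(\sum_I|\Phi_I(t,0)|^2\big)^{1/2}=\delta+O(\epsilon)$. This proves Theorem 2(c).

### 4.3 Possible final velocities.

We stay in the sector (23), but now take $\varphi=\theta|x|$ and $\xi=a\,{\rm sgn}\,x$ at large $|x|$. This is again gauge equivalent to (2), by a rotation through $\pi$ about $e_1$ on the left half-line.

Suppose that $v>0$. Then $\inf_\eta h\to v$, and
$$
|J|\le\int|Z||Z_s|\,d\eta\le\int\frac{m+\kappa}{2h}\,d\eta .
$$
Average over $s$ and use (17) and Section 3.3. The result is
$$
v\le\theta-|J|/2. \tag{24}
$$

This bound is nearly attained. Fix $v_0\in(0,\theta)$ and a small $\delta>0$, and make the following choices:

- a smooth $h_0>0$ such that $k_0=h_0-g$ has compact support and $\|k_0-v_0e^{-|\eta|}\|_{H^1}<\delta$;
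- a real $r\in C_c^\infty(-\delta,\delta)$ with $v_0\int r^2=2(\theta-v_0)$;
- a smooth step function $\xi_0(\eta)$ going from $-a$ to $a$.

On a hyperbola $\tau=\tau_0$, with $t_*=0$, prescribe
$$
\varphi/\tau=h_0,\quad \partial_s(\varphi/\tau)=0,\quad \xi=\xi_0,\quad \xi_s=0,\quad Z=r/\tau_0,\quad Z_s=i\tau_0v_0r .
$$
These data agree with the crossing outside a compact arc. They therefore define a solution which has property $(*)$ and is a perturbation at $t=0$. Its charge is $J=2(\theta-v_0)$, and by (7),
$$
W(\log\tau_0)=\tfrac12\|k_0\|_{H^1}^2-2\theta k_0(0)+\tfrac12\int(h_0^2+v_0^2)\,r^2d\eta+O(\tau_0^{-2}).
$$
Letting $\tau_0\to\infty$ and then $\delta\to0$, this tends to $v_0^2-2\theta v_0+2v_0(\theta-v_0)=-v_0^2$.

Now (22) gives $v\ge v_0-o(1)>0$, and (24) gives $v\le v_0$. This proves Theorem 2(d).

### 4.4 Open questions.

We have not computed $v$ for the decay of an infinitesimal tachyon. The lower bound of Section 4.1 is positive but tends to zero with the amplitude.

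The examples with $0<v<\theta$ use the scalars $X_4$ and $X_5$, which lie outside the three-field truncation of [4]. Theorems 1 and 2(a) apply to that truncation, but we do not know whether the tachyon itself leaves a bond of nonzero tension. We also have no rate of convergence in (3).

## 5. Final Remarks.

To leading order at late times, the decay of the crossing is described by the single number $v=\sqrt{-W_\infty}$. Inside the light cone, a fraction $2v(\theta-v)/\theta^2\le1/2$ of the energy stays in stretched strings at the kink. The rest is the kinetic and gradient energy of the receding D-strings. In particular, the off-diagonal fields do not decouple in general, and $\theta$ is an upper bound on the final velocity.

All of these statements concern the classical bosonic Yang–Mills theory on the line. Born–Infeld corrections, fermions and the annihilation of stretched strings into closed strings are not included. On a torus the outgoing waves return, so the T-dual D0–D2 system needs a separate analysis.
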